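\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sets of minimal distances: a short proof]{A short proof of Zhong's theorem on\\ sets of minimal distances of Krull monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}
\keywords{Krull monoids, sets of lengths, minimal distances, zero-sum sequences, cross numbers}

\begin{abstract}
Consider a Krull monoid $H$ whose class group is finite and has a prime divisor in each class. Zhong enclosed the set $\Delta^*(H)$ of minimal distances between two explicit sets, decided when it is an interval, and deduced that certain class groups are determined by their sets of lengths.

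We give a short elementary proof of these results. It rests on a cancellation property of the monoid generated by the minimal zero-sum sequences of cross number one, and it assumes no earlier bound on minimal distances.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

Consider a Krull monoid $H$ whose class group $G$ is finite and has a prime divisor in each class; the nonzero integers of an algebraic number field form such a monoid. For $a\in H$, the set of lengths $\mathsf L(a)$ consists of all $l$ such that $a$ is, up to a unit, a product of $l$ atoms. The family of these sets is denoted by $\mathcal L(H)$, and the differences between consecutive elements of its members form the set of distances $\Delta(H)$. If $S$ runs through the divisor-closed submonoids of $H$ with $\Delta(S)\neq\emptyset$, then $\min\Delta(S)$ runs through the set of minimal distances $\Delta^*(H)$. This set supplies the differences in the Structure Theorem for Sets of Lengths (\cite[Chapter 4]{GHK}).

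Basic examples and bounds for $\Delta^*(H)$ can be found in \cite[Section 6.8]{GHK}. Schmid \cite{Sc09} described its large elements up to an invariant $\mathsf m(G)$, recalled below, and Geroldinger and Zhong \cite{GZ16} found its maximum. After further estimates in \cite{GZ17}, Zhong obtained the following result (\cite[Theorem 1.1]{Zh18a}). Our purpose is to prove it by a short argument.

\begin{theorem}[Zhong]\label{main}
Let $H$ be a Krull monoid whose class group $G$ is finite, has order at least $3$, and has a prime divisor in each class. Denote by $n$ the exponent of $G$, by $r$ its rank, and by $k$ the largest integer such that $C_n^k$ embeds in $G$. Put
\[
\mu=\max\{r-1,\lfloor n/2\rfloor-1\}\qquad\text{and}\qquad I=[\max\{1,n-k-1\},\,n-2]\,.
\]
Then
\begin{equation}\label{incl}
[1,r-1]\cup\big\{\max\{1,\lfloor n/2\rfloor-1\}\big\}\cup I\ \subset\ \Delta^*(H)\ \subset\ [1,\mu]\cup I\,.
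\end{equation}
This has two consequences.
\begin{enumerate}
\item If $r\ge\lfloor n/2\rfloor-1$, then $\Delta^*(H)=[1,\mu]\cup I$.
\item The four conditions below are equivalent.
\begin{enumerate}
\item[(a)] $\Delta^*(H)$ is an interval.
\item[(b)] $\max\{1,n-k-2\}\in\Delta^*(H)$.
\item[(c)] $n-k-2\le\mu$.
\item[(d)] Either $r+k\ge n-1$, or else $r+k=n-2$ and $G\cong C_{2r+2}^r$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The family $\mathcal L(H)$ is determined by $G$ and is therefore written $\mathcal L(G)$. The Characterization Problem asks whether $G$ can in turn be recovered from $\mathcal L(G)$ (\cite[Section 7.3]{GHK}). We also derive Zhong's application to this problem (\cite[Theorem 1.2]{Zh18a}).

\begin{theorem}[Zhong]\label{char}
Let $G$ and $G'$ be finite abelian groups with $\mathcal L(G)=\mathcal L(G')$, and let $n,r,k$ and $n',r',k'$ be their invariants as in Theorem \ref{main}. If $r+k\le n-2$ and $G\not\cong C_{2r+2}^r$, then $n=n'$ and $k=k'$, and moreover:
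\begin{enumerate}
\item $r\ge\lfloor n/2\rfloor+1$ implies $r=r'$;
\item $G\cong C_n^r$ implies $G\cong G'$.
\end{enumerate}
\end{theorem}

The main difficulty in Theorem \ref{main} is the inequality $\mathsf m(G)\le\mu$. Here $\mathsf m(G)$ is the largest minimal distance of a subset $G_0\subset G$ over which all minimal zero-sum sequences have cross number at least one. This inequality remains in use: the recent solution of the Characterization Problem for the groups $C_n^r$ in \cite{Zh26} quotes it from \cite{Zh18a}, and we know of no other proof.

To compare that proof with ours, let $\Omega$ be the monoid generated by the atoms of cross number one over $G_0$. In \cite{Zh18a}, the set $G_0$ is normalized by a transfer homomorphism, and three cases are distinguished. In two of them, an atom is multiplied into $\Omega$ by a small number of auxiliary atoms, and this number is kept under control through five assertions and a series of extremal choices.

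We show instead that, in a minimal counterexample, factors from $\Omega$ can be cancelled: $C\in\Omega$ and $BC\in\Omega$ imply $B\in\Omega$ (Lemma \ref{cancel}). The number of auxiliary atoms is then irrelevant. It is enough to know that $\Omega$ generates all zero-sum sequences as a \emph{group}, and this can be checked one prime at a time (Lemma \ref{generate}). Both lemmas are short, and neither the normalization nor the case distinction is needed. The outcome is the bound
\[
\mathsf m(G)\le\max\{r-1,\lfloor (n-3)/2\rfloor\}\,,
\]
whose second term is smaller by one than Zhong's when $n$ is even.

Several ingredients come from earlier work. The count of multiplicities that ends the proof of Lemma \ref{cancel} is the one that ends the proof of \cite[Lemma 3.6]{Zh18a}, and it has a forerunner in \cite{GZ16}. A related statement on maximal lengths, for minimal distance at least $n-3$, is \cite[Lemma 3.2]{Zh26}. Lemma \ref{generate} also follows from a theorem of Domokos on separating invariants (\cite[Theorem 2.1]{Do17}); our direct proof passes to primary components as in \cite{GZ16} and \cite[Lemma 3.3]{Zh18a}. Our contribution is the cancellation property and its combination with generation as a group. The remaining parts of Theorem \ref{main}, including the result of Schmid that is quoted in \cite{Zh18a}, are proved here as well.

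Section \ref{s2} fixes the notation and verifies the examples behind the first inclusion in \eqref{incl}. Section \ref{s3} contains the upper bounds, and the two theorems are deduced in Section \ref{s4}.

\section{Background on Krull monoids and zero-sum sequences}\label{s2}

We follow the terminology of \cite{GHK}, to which we refer for Krull monoids and their class groups. For $a,b\in\Z$ we write $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Let $G$ be an additive finite abelian group with $|G|\ge3$, and let $n,r,k,\mu,I$ be as in Theorem \ref{main}.

\medskip\noindent\textbf{Zero-sum sequences.}
Let $G_0\subset G$. A \emph{sequence} over $G_0$ is an element $S=\prod_{g\in G_0}g^{\mathsf v_g(S)}$ of the free abelian monoid with basis $G_0$. Its \emph{support}, \emph{length}, and \emph{cross number} are
\[
\supp(S)=\{g\mid\mathsf v_g(S)>0\},\qquad |S|=\sum_g\mathsf v_g(S),\qquad \mathsf k(S)=\sum_g\frac{\mathsf v_g(S)}{\ord(g)}\,.
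\]
The sequences with $\sum_g\mathsf v_g(S)g=0$ form the monoid $\mathcal B(G_0)$ of \emph{zero-sum sequences}. Its atoms, called the atoms over $G_0$, are the minimal nontrivial zero-sum sequences. We put $\Delta(G_0)=\Delta(\mathcal B(G_0))$ and note that $\Delta(E)\subset\Delta(G_0)$ for $E\subset G_0$. The set $G_0$ is \emph{half-factorial} if $\Delta(G_0)=\emptyset$, and it is an \emph{LCN-set} if every atom over $G_0$ has cross number at least $1$. A non-half-factorial set is \emph{minimal} if all its proper subsets are half-factorial.

For each $g\in G_0$, the sequence $P_g=g^{\ord(g)}$ is an atom of cross number $1$. If $B\in\mathcal B(G_0)$, then
\begin{equation}\label{power}
B^n=\prod_{g\in G_0}P_g^{\,n\mathsf v_g(B)/\ord(g)}\,,\qquad\text{whence}\qquad n\,\mathsf k(B)\in\mathsf L(B^n)\,.
\end{equation}
By \eqref{power} and the additivity of $\mathsf k$, the set $G_0$ is half-factorial if and only if all atoms over $G_0$ have cross number $1$. We use this classical criterion freely.

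\begin{lemma}\label{gap}
Let $G_0\subset G$ be non-half-factorial, $d=\min\Delta(G_0)$, and $B\in\mathcal B(G_0)$. If $l<t$ both lie in $\mathsf L(B)$, then $l\ge2$ and $d\mid t-l$. In particular, $t\ge d+2$.
\end{lemma}

\begin{proof}
As $B$ has two lengths, it is neither trivial nor an atom, so $l\ge2$. The divisibility is the standard fact that $\min\Delta(G_0)=\gcd\Delta(G_0)$ (\cite[Proposition 1.4.4]{GHK}).
\end{proof}

\noindent\textbf{Krull monoids.}
The passage from $H$ to zero-sum sequences is given by \cite[Theorem 3.4.10 and Proposition 4.3.13]{GHK}.

\begin{lemma}\label{transfer}
For $H$ as in Theorem \ref{main}, we have $\mathcal L(H)=\mathcal L(\mathcal B(G))$, and $\Delta^*(H)$ is equal to
\[
\Delta^*(G):=\{\min\Delta(G_0)\mid G_0\subset G\text{ is non-half-factorial}\}\,.
\]
\end{lemma}

The next two facts are needed only for Theorem \ref{char}; see \cite[Corollary 4.3.16 and Proposition 7.3.1]{GHK}. The Davenport constant $\mathsf D(G)$ is the largest length of an atom over $G$. The set $\Delta_1(G)$ consists of those $d\in\N$ such that, for every $l\in\N$, there are $L\in\mathcal L(G)$ and $y\in\Z$ with $\{y,y+d,\ldots,y+ld\}\subset L\subset y+d\Z$. Thus $\Delta_1(G)$ depends only on $\mathcal L(G)$.

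\begin{proposition}\label{standard}\leavevmode
\begin{enumerate}
\item $\Delta^*(G)\subset\Delta_1(G)$, and each element of $\Delta_1(G)$ divides an element of $\Delta^*(G)$.
\item If $G'$ is a finite abelian group with $\mathcal L(G')=\mathcal L(G)$, then $\mathsf D(G')=\mathsf D(G)$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Examples of minimal distances.}
The following inclusion is well known (\cite[Propositions 4.1.2 and 6.8.2, Theorem 6.8.12]{GHK}). We verify it for completeness.

\begin{lemma}\label{examples}
$[1,r-1]\cup\big\{\max\{1,\lfloor n/2\rfloor-1\}\big\}\cup I\subset\Delta^*(G)$.
\end{lemma}

\begin{proof}
Suppose that the elements of $G_0$ are given rational weights such that each atom has total weight in $1+d\Z$. Then all lengths of a given zero-sum sequence are congruent modulo $d$. If, in addition, some sequence has two lengths differing by $d$, then $\min\Delta(G_0)=d$. We apply this to four sets.

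(i) Let $s\in[2,r]$ and $d=s-1$. For a suitable prime $p$, take a basis $e_1,\ldots,e_s$ of a subgroup $C_p^s$, each with weight $1/p$, together with $e_0=e_1+\ldots+e_s$, with weight $s/p$. The atoms are $e_1^p,\ldots,e_s^p$, of weight $1$, and $U_j=e_0^j(e_1\cdots e_s)^{p-j}$ for $j\in[1,p]$, of weight $s$. The identity $U_1U_{p-1}=U_p\,e_1^p\cdots e_s^p$ gives the lengths $2$ and $s+1$.

(ii) Let $s\in[1,\min\{k,n-2\}]$ and $d=n-s-1$. Take a basis $e_1,\ldots,e_s$ of a subgroup $C_n^s$, each with weight $1/n$, together with $e_0=-(e_1+\ldots+e_s)$, with weight $(n-s)/n$. The atoms are $U=e_0e_1\cdots e_s$ and $e_1^n,\ldots,e_s^n$, of weight $1$, and $e_0^n$, of weight $n-s$. The identity $U^n=e_0^n\cdots e_s^n$ gives the lengths $n$ and $s+1$.

These two examples yield $[1,r-1]\cup I$, which contains $1$ if $n\le3$. So let $n\ge4$, $m=\lfloor n/2\rfloor$, and $d=m-1$, and let $g\in G$ have order $n$.

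(iii) If $n=2m$, take $g$, $-g$, and $h=mg$, with weights $1/n$, $(n-1)/n$, and $1/2$. The atoms $g^n$, $h^2$, $g(-g)$, $g^mh$ have weight $1$. The other two atoms, $(-g)^mh$ and $(-g)^n$, have weights $1+d$ and $1+2d$. The identity $(g^mh)\big((-g)^mh\big)=h^2\big(g(-g)\big)^m$ gives the lengths $2$ and $m+1$.

(iv) If $n=2m+1$, take $g$ and $h=-2g$, with weights $1/n$ and $(n-2)/n$. The atoms are $g^n$, $g^2h$, $gh^{m+1}$, $h^n$, of weights $1$, $1$, $1+d$, $1+2d$. The identity $g^n(gh^{m+1})=(g^2h)^{m+1}$ gives the lengths $2$ and $m+1$.
\end{proof}

\section{Non-half-factorial subsets with large minimal distance}\label{s3}

\begin{center}\itshape
In this section $G$, $n$, $r$, $k$ are as before,\\
$G_0\subset G$ is non-half-factorial, and $d=\min\Delta(G_0)$.
\end{center}

\medskip
We begin with a known observation (\cite[Lemma 6.8.6]{GHK}).

\begin{lemma}\label{small}
Every LCN-set $E\subset G_0$ with $|E|\le d+1$ is half-factorial.
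\end{lemma}

\begin{proof}
Otherwise some atom $A$ over $E$ has $\mathsf k(A)>1$. Like every atom over $E$, it divides $P=\prod_{g\in E}P_g$. Since $E$ is an LCN-set, a factorization of $P$ that contains $A$ has length less than $\mathsf k(P)=|E|$. But $|E|\in\mathsf L(P)$, so Lemma \ref{gap} gives $|E|\ge d+2$, a contradiction.
\end{proof}

Let $\Omega\subset\mathcal B(G_0)$ be the submonoid generated by the atoms of cross number $1$. The next lemma is the key step.

\begin{lemma}\label{cancel}
Suppose that $G_0$ is a minimal non-half-factorial LCN-set and that $n\le2d+2$. If $B\in\mathcal B(G_0)$, $C\in\Omega$, and $BC\in\Omega$, then $B\in\Omega$.
\end{lemma}

\begin{proof}
We have $BC^n=(BC)C^{n-1}\in\Omega$, and $C^n$ is a product of atoms $P_g$ by \eqref{power}. These factors can be removed one at a time, so it suffices to treat the case $C=P_g$ with $g\in G_0$.

Suppose that this case fails. Choose $B\in\mathcal B(G_0)\setminus\Omega$ with $BP_g\in\Omega$ and with $|B|$ as small as possible, and write
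\[
BP_g=W_1\cdots W_t
\]
with atoms $W_i$ of cross number $1$. Since $G_0$ is an LCN-set and $B\notin\Omega$, any $l\in\mathsf L(B)$ satisfies $l<\mathsf k(B)=t-1$. Thus $BP_g$ has the lengths $l+1<t$, and $t\ge d+2$ by Lemma \ref{gap}.

Put $v=\mathsf v_g(B)$. Then $v\ge1$, because $G_0\setminus\{g\}$ is half-factorial and $B\notin\Omega$. No $W_i$ divides $B$, for otherwise $BW_i^{-1}$ would be a shorter counterexample. As $W_i$ does divide $BP_g$, this means that $\mathsf v_g(W_i)\ge v+1$ for all $i$. Counting the occurrences of $g$, we reach the contradiction
\[
n\ge\ord(g)\ge t(v+1)-v=t+(t-1)v\ge2t-1\ge2d+3\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{generate}
If $|G_0|\ge r+2$, then the quotient group of $\mathcal B(G_0)$ is generated by the zero-sum sequences whose support is a proper subset of $G_0$.
\end{lemma}

\begin{proof}
Let $Q$ be the group generated by these sequences, and let $B\in\mathcal B(G_0)$. Fix a prime $p$, and let $q$ be the largest divisor of $n$ that is coprime to $p$. The elements $qh$ with $h\in G_0$ generate a $p$-group $K\subset G$. The $\mathbb F_p$-space $K/pK$ has dimension at most $r$, and elements of $K$ that span $K/pK$ generate $K$. Hence $K=\langle qh\mid h\in E\rangle$ for some $E\subset G_0$ with $|E|\le r$.

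Pick $g\in G_0\setminus E$. Since $qg\in\langle E\rangle$, there is a $C\in\mathcal B(E\cup\{g\})$ with $\mathsf v_g(C)=n-q$. With $v=\mathsf v_g(B)$ we obtain
\[
B^qC^v=(g^n)^vB'\,,\qquad\text{where }B'\in\mathcal B(G_0\setminus\{g\})\,.
\]
The supports of $C$, $g^n$, and $B'$ are proper subsets of $G_0$, so $B^q\in Q$. Thus the order of $B$ modulo $Q$ is finite and coprime to $p$. As $p$ was arbitrary, $B\in Q$.
\end{proof}

\begin{proposition}\label{lcn}
If $G_0$ is an LCN-set, then $d\le\max\{r-1,\lfloor(n-3)/2\rfloor\}$.
\end{proposition}

\begin{proof}
Passing to a non-half-factorial subset does not decrease $d$, so we may take $G_0$ to be minimal non-half-factorial. Suppose that $d\ge r$ and $n\le2d+2$. Then $|G_0|\ge d+2\ge r+2$ by Lemma \ref{small}. All zero-sum sequences over proper subsets of $G_0$ lie in $\Omega$. Therefore every $B\in\mathcal B(G_0)$ is a quotient of two elements of $\Omega$ by Lemma \ref{generate}, and so belongs to $\Omega$ by Lemma \ref{cancel}. Hence all atoms over $G_0$ have cross number $1$, and $G_0$ is half-factorial, a contradiction.
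\end{proof}

It remains to treat the sets that are not LCN-sets. The following result goes back to Schmid (see \cite[Theorem 3.2]{Sc09}), and the description of $U$ obtained in the first two paragraphs of the proof is also recorded in \cite[Lemma 2.6]{Zh18b}.

\begin{proposition}\label{nonlcn}
If $G_0$ is not an LCN-set and $d\ge\lfloor n/2\rfloor$, then $n-k-1\le d\le n-2$.
\end{proposition}

\begin{proof}
Put $c=n-d$, so that $c\le d+1$. Let $U$ be any atom over $G_0$ with $\mathsf k(U)<1$. By \eqref{power}, $U^n$ has the lengths $n\,\mathsf k(U)<n$. By Lemma \ref{gap}, their difference is a multiple of $d$ and is at most $n-2<2d$, so it equals $d$. Thus $d\le n-2$ and $\mathsf k(U)=c/n$. Since $U$ was arbitrary, no atom over $G_0$ has smaller cross number than $U$.

Let $g\in\supp(U)$ and $m=\lceil\ord(g)/\mathsf v_g(U)\rceil$. Then $P_g$ divides $U^m$. As $\mathsf k(P_g)>\mathsf k(U)$, a factorization of $U^m$ that contains $P_g$ has length less than $m$. Lemma \ref{gap} gives $m\ge d+2>\lceil n/2\rceil$, which forces $\ord(g)=n$ and $\mathsf v_g(U)=1$. Hence $U=g_1\cdots g_c$ with distinct elements $g_i$ of order $n$.

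This description applies to all atoms over $G_0$ of cross number less than $1$. So every subset of $G_0$ with fewer than $c$ elements is an LCN-set, and it is half-factorial by Lemma \ref{small}.

Now let $V=g_1^{a_1}\cdots g_{c-1}^{a_{c-1}}$ be a zero-sum sequence with all $a_i\in[0,n-1]$, and put $a=\max_ia_i$. Then $U^a=VW$, where $V$ and $W$ each omit some $g_i$ and hence lie in $\Omega$. Consequently both $a$ and $\mathsf k(U^a)=a-ad/n$ are lengths of $U^a$. Their difference $ad/n$ lies in $d\Z$, so $n\mid a$, and thus $a=0$. This proves that $\langle g_1,\ldots,g_{c-1}\rangle\cong C_n^{c-1}$, whence $n-d-1=c-1\le k$.
\end{proof}

\section{Proofs of the main theorems}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\Delta^*(H)=\Delta^*(G)$ by Lemma \ref{transfer}, and Lemma \ref{examples} is the first inclusion in \eqref{incl}. For the second, let $G_0\subset G$ be non-half-factorial with $d=\min\Delta(G_0)>\mu$. Then $G_0$ is not an LCN-set by Proposition \ref{lcn}, so $d\in I$ by Proposition \ref{nonlcn}.

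\smallskip
(1) If $r\ge\lfloor n/2\rfloor-1$, then $[1,\mu]$ is contained in the left-hand side of \eqref{incl}, and both inclusions are equalities.

\smallskip
(2) (a) or (b) $\Rightarrow$ (c). Suppose that $j=n-k-2>\mu$. Then $j\ge1$, and $j\notin\Delta^*(H)$ by \eqref{incl}, so (b) fails. Moreover, $\Delta^*(H)$ contains both $j+1$ and the number $\max\{1,\lfloor n/2\rfloor-1\}\le j$, so (a) fails too.

(c) $\Rightarrow$ (d). Suppose that $r+k\le n-2$. Then (c) yields
\[
k\le r\le n-k-2\le n/2-1\,.
\]
The last inequality says that $k\ge n/2-1$, so equality holds throughout. Thus $k=r$ and $n=2r+2$, which means that $r+k=n-2$ and $G\cong C_{2r+2}^r$.

(d) $\Rightarrow$ (a) and (b). Since $k\le r$, either alternative in (d) gives $r\ge\lfloor n/2\rfloor-1$ and $n-k-1\le\mu+1$. By (1), the nonempty set $\Delta^*(H)$ is the interval $[1,\max\{\mu,n-2\}]$, and so it contains $\max\{1,n-k-2\}$.
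\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
The hypothesis gives $n\ge4$. Hence $\mathcal L(G')=\mathcal L(G)$ does not consist of singletons, and $|G'|\ge3$. Put $D=\Delta_1(G)=\Delta_1(G')$, and let $\mu'$ be the analogue of $\mu$ for $G'$.

A proper divisor of an element of $I$ is at most $\lfloor n/2\rfloor-1$, so $[1,\mu]\cup I$ is closed under taking positive divisors. By Proposition \ref{standard}(1), the inclusions \eqref{incl} therefore hold with $D$ in the middle. So do statements (1) and (2) of Theorem \ref{main}, which were derived from these inclusions alone. The same applies to $G'$.

Since (d) fails for $G$, the set $D$ is not an interval. Hence (c) fails for both groups. By \eqref{incl}, $[n-k-1,n-2]$ is then the largest interval in $D$ that contains $\max D$, and the same is true of $[n'-k'-1,n'-2]$. It follows that $n=n'$ and $k=k'$.

\smallskip
(1) The largest element of $D$ below $n-k-2$ equals both $\mu$ and $\mu'$. If $r\ge\lfloor n/2\rfloor+1$, then $\mu'=r-1>\lfloor n'/2\rfloor-1$, and so $r'=r$.

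\smallskip
(2) If $G\cong C_n^r$, then $k'=k=r$, and we may regard $G$ as a subgroup of $G'$. Let $g_1\cdots g_l$ be an atom over $G$ with $l=\mathsf D(G)$. For any $h\in G'\setminus G$, the sequence $g_1\cdots g_{l-1}(g_l+h)(-h)$ would be an atom over $G'$ of length $l+1$, contrary to Proposition \ref{standard}(2). Hence $G'=G$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Do17}
M.~Domokos, \emph{Degree bound for separating invariants of abelian groups}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3695--3708; arXiv:1602.06597.

\bibitem{GHK}
A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Pure and Applied Mathematics, vol.~278, Chapman \& Hall/CRC, 2006.

\bibitem{GZ16}
A.~Geroldinger and Q.~Zhong, \emph{The set of minimal distances in Krull monoids}, Acta Arith. \textbf{173} (2016), 97--120.

\bibitem{GZ17}
A.~Geroldinger and Q.~Zhong, \emph{A characterization of class groups via sets of lengths II}, J. Th\'eor. Nombres Bordeaux \textbf{29} (2017), 327--346.

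\bibitem{Sc09}
W.A.~Schmid, \emph{Arithmetical characterization of class groups of the form $\Z/n\Z\oplus\Z/n\Z$ via the system of sets of lengths}, Abh. Math. Semin. Univ. Hamb. \textbf{79} (2009), 25--35.

\bibitem{Zh18a}
Q.~Zhong, \emph{Sets of minimal distances and characterizations of class groups of Krull monoids}, Ramanujan J. \textbf{45} (2018), 719--737; arXiv:1606.08039.

\bibitem{Zh18b}
Q.~Zhong, \emph{A characterization of finite abelian groups via sets of lengths in transfer Krull monoids}, Comm. Algebra \textbf{46} (2018), 4021--4041; arXiv:1711.05437.

\bibitem{Zh26}
Q.~Zhong, \emph{On the Characterization Problem for Krull monoids with homocyclic class group}, arXiv:2610.34288.

\end{thebibliography}
\end{document}
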